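\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Resonant Collapse and the Decay of a Dilute Vortex Gas in Two-Dimensional Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The rate at which like-signed vortices reach the merger distance is derived, without a closure, for a dilute random gas of point vortices with a continuous distribution of circulations. The rate is cubic in the vortex density and is reduced by a logarithm. Its coefficient is found explicitly, and the result is uniform in the number of vortices $N$. At leading order only triples with $\Gamma_1^{-1}+\Gamma_2^{-1}+\Gamma_3^{-1}=0$ contribute. Under the usual hypothesis of molecular chaos, this rate gives a kinetic equation in which $N\overline{\Gamma^2}$ is an exact invariant. For every solution with finite vortex density, a decay law $N\propto t^{-\xi}$ requires $\xi\le 1/2$. This excludes the values $\xi=4/5$ and $2/3$ of the binary theory, as well as the value $\xi=1$ of the existing three-body theory, as asymptotic laws of that equation.
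\end{abstract}
\newpage

\noindent The description of two-dimensional (2D) turbulence in terms of point vortices goes back to Onsager$^{1}$. It is best suited to the late stage of free decay, when the enstrophy $\Omega$ is carried by small vortices that occasionally merge$^{2}$. Carnevale et al.$^{3}$ modeled this stage by point vortices which obey Hamilton's equations until two of like sign come within a critical distance. Assuming one vortex radius $a$, constant energy and constant peak vorticity, they related the exponents in $N\propto t^{-\xi}$ and $\Omega\propto t^{-\gamma}$ by $\gamma=\xi/2$. Simulations$^{2,4,5}$ give $\xi\approx0.7-0.75$.

A prediction of $\xi$ requires the merger rate. Yakhot and Wanderer$^{6}$ observed a cross-over from $\gamma\approx0.7-0.8$ to $\gamma\approx0.4$ in a finite box. They explained the second value by a binary reaction with $\xi=4/5$, suggested a later regime with $\xi=2/3$, and proposed the relation $N\overline{\Gamma^2}=const$ for the circulations $\Gamma$. Dritschel et al.$^{7}$ obtained $\xi=2/3$ from a scaling theory with a broad range of sizes. Pomeau$^{8}$ proposed $\xi=1$, and Sire, Chavanis and Sopik$^{9,10}$ gave that value its present basis. They argued that the fast rotation of a close pair suppresses binary mergers, and that a dilute gas decays when dipoles strike single vortices. Their simulations, with circulations of equal magnitude, support $\xi=1$. The case of unequal magnitudes was left open in Ref.[9]. In all of these theories the merger rate is an order-of-magnitude estimate.

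Two vortices of unequal magnitude do not form a freely traveling dipole, but there is another route to a merger. Three vortices with $\sum\Gamma_i^{-1}=0$ can collapse self-similarly$^{11,12}$, and Novikov and Sedov$^{12}$ connected this with the aggregation of vortices. Dritschel and Zabusky$^{13}$ saw similar triple interactions in dilute gases of vortex patches. Leoncini, Kuznetsov and Zaslavsky$^{14}$ interpreted them as resonances and analyzed nearly collapsing triples with two equal vortices. Near-collisions of an isolated triple have also been studied by Gallay and \v{S}ver\'ak$^{15}$. The mechanism is therefore known. To our knowledge, its rate in a gas has not been calculated.

In this paper we derive that rate from the $N$-vortex equations and prove that all other contributions are of lower order. One consequence, which needs no closure, is a lower bound on the time to the first merger in a finite box. We then add the hypothesis of molecular chaos and bound the decay exponents.\\

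The problem is formulated as follows. A periodic square of side $L$ contains $N\ge3$ point vortices, with density $n=N/L^2$. Their complex positions obey
\begin{equation}
\dot{\bar z}_j=\frac1{2\pi i}\sum_{l\ne j}\Gamma_l\,k(z_j-z_l),\qquad k(z)=\zeta(z)-\frac{\pi\bar z}{L^2},
\end{equation}
where $\zeta$ is the Weierstrass function of the square lattice. The kernel is periodic, and $k(z)=1/z+O(|z|/L^2)$ in the central cell. For any circulations the flow exists for almost all initial positions and preserves phase volume$^{16}$.

The initial positions are independent and uniform. The circulations are drawn independently from a continuous density $P(\Gamma)$ which vanishes unless $0<\Gamma_{\min}\le|\Gamma|\le\Gamma_{\max}$. Two like-signed vortices are in \emph{contact} when their distance is at most $\sigma(|\Gamma_1|,|\Gamma_2|)$, a positive, symmetric, continuous function. We take a typical radius $a$ and circulation $\Gamma_0$ as units. Then $n$ equals the dilution parameter $\phi=na^2$, and the turnover time of the gas is $1/n$.

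Fix $\Gamma_1,\Gamma_2>0$; negative pairs follow by reflection. Let $L^{-2}J(t)\,dt$ be the probability that, under the flow (1), this pair first makes contact in $(t,t+dt)$. Put
$$\Gamma_s=\Gamma_1+\Gamma_2,\qquad p=\Gamma_1/\Gamma_s,\qquad q=1-p,\qquad \Gamma_*=-\Gamma_1\Gamma_2/\Gamma_s .$$
We shall prove that, for $t=n^{-\theta}$ with any fixed $0<\theta<1/2$,
\begin{equation}
J(t)=\frac{N-2}{L^2}\;\frac{K(\Gamma_1,\Gamma_2)P(\Gamma_*)+o(1)}{\ln t}
\end{equation}
as $n\to0$, uniformly in $N$. The kernel is
\begin{equation}
K=\frac{\sigma^2\Gamma_1\Gamma_2}{4}\,[I(p)+I(q)],\qquad
I(p)=|g_p|\int_{g_p}^0[\alpha_p(g)-e^g]\,dg .
\end{equation}
Here the increasing function $\alpha_p(g)$ is defined parametrically by
\begin{equation}
g=2p\ln(1+d)+2q\ln d,\qquad \alpha_p=p(1+d)^2+qd^2,\qquad d>0,
\end{equation}
and $g_p<0$ is the point where $\alpha_p=1$, that is, $d=\sqrt{1-pq}-p$. For $\Gamma_1=\Gamma_2=\Gamma$ one finds $g_p=-\ln2$ and $\alpha_p-e^g=1/2$, so that $K=\frac14(\ln2)^2\sigma^2\Gamma^2$.

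We shall also prove two statements about later times. For all $t\ge n^{-1/2}$, again uniformly in $N$,
\begin{equation}
J(t)\le\frac{N-2}{L^2}\;\frac{2KP(\Gamma_*)+o(1)}{\ln(1/n)} .
\end{equation}
For fixed $N$, the right side of (2) remains a lower bound throughout $1\ll t\ll1/n$.\\

\noindent The derivation uses two tools. The first is the representation of a reaction rate as a flux in phase space$^{17}$, combined with return times as in Kac's lemma$^{18}$. Let $r=|z_2-z_1|$. Let $\mu$ be $L^2$ times the invariant probability, and let $F$ be its inward flux through $r=\sigma$. From each entry into contact, follow the orbit backward for a time $s$, and let $\tau$ be the time back to the previous contact. Stationarity gives
$$J(t)=F(\tau>t).$$
Thus $J$ is non-increasing, and (5) follows from (2) by letting $\theta\to1/2$. The backward segments $0<s<\tau$ are disjoint, and $d\mu=dF\,ds$ on them. Hence, for any $h\ge0$,
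\begin{equation}
\int dF\int_0^\tau h\,ds\le\int_{r>\sigma}h\,d\mu .
\end{equation}

The second tool is the inequality$^{19}$ $\langle|\sum Y_j|^\beta\rangle\le2\sum\langle|Y_j|^\beta\rangle$ for independent real variables of zero mean and $1\le\beta\le2$. Let $U$ be the velocity difference induced by the randomly placed vortices between two given points a distance $d$ apart. Each contribution has zero mean by translation invariance, and decays as $d$ over the squared distance. Therefore
\begin{equation}
\langle|U|^\beta\rangle^{1/\beta}\lesssim n^{1/\beta}d^{2/\beta-1},\qquad1<\beta<2 .
\end{equation}
The sign $\lesssim$ hides constants independent of $n$, $N$ and the circulations in the allowed range. Fix $0<\epsilon<\min(\theta,1-2\theta)$. Then (7) gives $\langle|U|\rangle\lesssim n^{1-\epsilon}\max(1,d)$. We also set $A=(\ln t)^2$.\\

\noindent First we show that binary contacts, those with no third vortex within distance $A$ of $z_1$, do not contribute to (2). This turns the fast-rotation argument of Ref.[9] into an estimate. Write $z_2-z_1=re^{i\vartheta}$ and $r_j=|z_j-z_1|$, and define
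$$S=\frac1{2\pi i}{\sum}'\,\Gamma_j\zeta'(z_1-z_j),\qquad W={\sum}'\,r_j^{-3},$$
where the sums run over $j\ge3$ with $r_j\ge A/2$. The terms of the strain $S$ have zero mean, because $\zeta'(iz)=-\zeta'(z)$. Hence
$$\langle|S|\rangle\lesssim n^{1-\epsilon},\qquad\langle|S|^2\rangle\lesssim n/A^2,\qquad\langle W\rangle\lesssim n/A .$$
If $\sigma\le r\lesssim1$ and all $r_j\ge A/2$ for $j\ge3$, a Taylor expansion of (1) gives
$$\frac{dr^2}{dt}=2r^2\,{\rm Re}(Se^{2i\vartheta})+O(W),\qquad
\dot\vartheta=\frac{\Gamma_s}{2\pi r^2}+O(|S|+W+n).$$
In the same region $|\dot S|\lesssim\sum' r_j^{-3}|\dot z_j-\dot z_1|$. By (7) with $\beta=3/2$, the mean of this sum is $O(n/A)$.

The oscillating term in $dr^2/dt$ is removed by passing to
$$X=r^2-\sigma^2-\frac{2\pi\sigma^4}{\Gamma_s}\left[|S|+{\rm Im}(Se^{2i\vartheta})\right].$$
At contact $X\le0$. The shell $r>\sigma$, $X\le0$ has area $O(|S|)$ in the plane of $z_2-z_1$. On its outer boundary $r^2-\sigma^2=O(|S|)$, so the terms of first order in $S$ cancel in $\dot X$. For $|S|\le2$ this leaves
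\begin{equation}
|\dot X|\lesssim|S|^2+n|S|+W+|\dot S|\qquad\hbox{at }X=0 .
\end{equation}

Let $\eta$ equal 1 on $[0,1]$, vanish beyond 2, and be linear in between. Put
$$\chi={\bf 1}_{X\le0}\;\eta(|S|)\prod_{j\ge3}[1-\eta(2r_j/A)] .$$
On an orbit with $\tau>t$, the value of $\chi$ at contact is at most its average plus its total variation over $0<s<t$. By (6),
\begin{equation}
\int_{\tau>t}\chi\,dF\le\frac1t\int_{r>\sigma}\chi\,d\mu+\int_{r>\sigma}|\dot\chi|\,d\mu .
\end{equation}
The first term is $O(n^{1-\epsilon}/t)$. In the second, the step function contributes the flux through $X=0$. This is $O(n/A)$ by (8), since $\partial X/\partial r^2=1$. The factor $\eta(|S|)$ contributes at most a constant times the mean of $|\dot S|$, again $O(n/A)$. The product contributes at most a constant times
$$\frac1A\Big\langle\min(|S|,2)\sum_{A/2<r_j<A}|\dot z_j-\dot z_1|\Big\rangle
\lesssim\frac{nA^2}{A}\,(A^{-2}+n^{1/3})\lesssim\frac nA .$$
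Here we separated the term $j$ from $S$, and applied H\"older's inequality with exponents 3 and $3/2$ to the rest.

A binary contact has $\chi=1$ unless $|S|>1$. The binary contacts with $|S|>1$ carry flux $\lesssim\langle|S|^2+W\rangle\lesssim n/A$. Thus the whole binary contribution to $J$ is $o(n/\ln t)$.

Contacts with two or more other vortices within distance $A$ carry flux $O(n^2A^4)$, even when counted once for each such pair. Consequently
\begin{equation}
J(t)=\frac{N-2}{L^2}\int d\Gamma_3\,P(\Gamma_3)\,F_3(\tau>t,\ r_3<A)+o(n/\ln t).
\end{equation}
Here $\mu_3$ and $F_3$ denote $L^2\mu$ and $L^2F$ at a given $\Gamma_3$. Under $\mu_3$ both $z_2-z_1$ and $z_3-z_1$ have Lebesgue measure.\\

\noindent Next we show that the triple retains its invariants in the presence of the gas. Denote the sides of the triangle by $r_{ij}$ and the longest side by $\rho$. Describe its shape by the complex number $w$ in $z_3=pz_1+qz_2+w(z_2-z_1)$, and put
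$$x=\frac{r_{13}^2}{r^2}=|w+q|^2,\qquad y=\frac{r_{23}^2}{r^2}=|w-p|^2,$$
$$\alpha=px+qy=|w|^2+pq,\qquad g=p\ln x+q\ln y .$$
Thus $\alpha$ and $e^g$ are weighted arithmetic and geometric means, and $\alpha>e^g$ unless $x=y$. Define the detuning $\delta$ by $\Gamma_3=\Gamma_*/(1+\delta)$. The invariants of an isolated triple$^{11}$ are
$$M=\sum_{i<j}\Gamma_i\Gamma_jr_{ij}^2=\Gamma_3\Gamma_s\,r^2(\alpha-1-\delta),$$
$$H=\sum_{i<j}\Gamma_i\Gamma_j\ln r_{ij}^2=\Gamma_3\Gamma_s\,(g-\delta\ln r^2).$$
Let $u_{ij}$ be the modulus of the relative velocity of $i$ and $j$ induced by the other vortices and by the periodic part of the kernel. Then
$$|\dot M|+|\dot H|\lesssim E\equiv\sum_{i<j}(r_{ij}+r_{ij}^{-1})u_{ij}.$$

At a contact with $r_3<A$ we have $|M|\le C_0A^2$ for a constant $C_0$. At fixed $z_2-z_1$, the condition $|M|\le2C_0A^2$ confines $z_3$ to a disk or annulus of area $O(A^2)$. Therefore
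\begin{equation}
\mu_3(\rho\le D,\ |M|\le2C_0A^2)\lesssim A^2D^2 .
\end{equation}
Follow the orbit backward until the first time $s_*$ at which $s=\tau$, $s=t$, $\rho=A\sqrt t$ or $|M|=2C_0A^2$. With $D=A\sqrt t$ we have $\langle u_{ij}\rangle\lesssim n^{1-\epsilon}D$, and the integral of $r_{ij}+r_{ij}^{-1}$ over the region in (11) is $O(A^2D^3)$. By (6),
$$\int dF_3\int_0^{s_*}E\,ds\lesssim n^{1-\epsilon}A^6t^2\lesssim n^{2\kappa}$$
for some $\kappa>0$. This is where $\theta<1/2$ is needed.

Except for a flux $O(n^\kappa)$, the orbits therefore satisfy $\int_0^{s_*}E\,ds\le n^\kappa$. We call these orbits regular. They are never stopped by the condition on $M$, and for $s\le s_*$ they obey
\begin{align}
r^2(\alpha-1-\delta)&=\sigma^2(\alpha_0-1-\delta)+O(n^\kappa),\\
g&=g_0+\delta\ln(r^2/\sigma^2)+O(n^\kappa).
\end{align}
The subscript 0 marks values at contact.

The only equation of motion we need follows directly from (1):
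\begin{equation}
\frac{dr^2}{dt}=\frac{\Gamma_3}{\pi}\,{\rm Im}\,w\left(\frac1y-\frac1x\right)+O(ru_{12}).
\end{equation}
The last term changes the flux over $r_3<A$ by $O(A^2n^{1-\epsilon})$. Without it, the flux is $\pi\sigma^2|dr^2/dt|\,d^2w$ on the set where $r$ decreases. Since $dx\,dy=4|{\rm Im}\,w|\,d^2w$ and $d\alpha\,dg=pq\,|1/y-1/x|\,dx\,dy$, this flux is uniform in the new variables:
\begin{equation}
dF^{(0)}=\frac{\sigma^2|\Gamma_3|}{4pq}\,d\alpha_0\,dg_0 .
\end{equation}
For $\Gamma_3<0$ it is carried by two quadrants, $Q_+=\{{\rm Im}\,w>0,\ x>y\}$ and $Q_-=\{{\rm Im}\,w<0,\ x<y\}$. Exchanging vortices 1 and 2 exchanges the quadrants.

The pair $(\alpha,g)$ determines $w$ in the closure of $Q_+$, because $\alpha e^{-g}$ increases strictly with $x/y\ge1$. For $g\ge g_p$, the open quadrant corresponds exactly to
\begin{equation}
e^g<\alpha<\alpha_p(g).
\end{equation}
To see this, increase $x/y$ from 1 at fixed $g$. Both $\alpha$ and $\sqrt x-\sqrt y$ increase, and the triangle degenerates when $\sqrt x-\sqrt y=1$, which is (4). The other triangle inequality, $\sqrt x+\sqrt y>1$, holds throughout. Indeed, the inequality of the means gives $\sqrt x+\sqrt y\ge e^{(g-g_c)/2}$ with $g_c=2p\ln p+2q\ln q$. With $R=\sqrt{1-pq}$ we have $R-p=q/(R+p)$ and $R<1<R+q$, so
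\begin{equation}
\frac{g_p-g_c}2=p\ln\frac{R+q}p-q\ln(R+p)>p\ln\frac1p-q\ln(1+p)\ge0 .
\end{equation}

\noindent Now we determine which regular orbits have $\tau>t$. By (6) and (11), those that keep $\rho<\sqrt t/A^2$ for $0<s<t$ carry flux $O(A^{-2})$. It remains to consider orbits that reach $\rho=\sqrt t/A^2$ by the time $s_*$.

The density of $F^{(0)}$ with respect to $d^2w$ is $O(r_{13}^{-1}+r_{23}^{-1})$. Its total mass over $r_3<A$ is therefore $O(A)$, and contacts with $\min(r_{13},r_{23})<1/A$ carry flux $O(1/A)$. We discard the latter. The remaining orbits have $H=O(\ln A)$ and $M=O(A^2)$.

When $\rho=\sqrt t/A^2$, let the shortest side be $r_{ij}=\ell\rho$ and let $m$ label the remaining vortex. With $V=\Gamma_1\Gamma_2+\Gamma_3\Gamma_s=-\delta\,\Gamma_3\Gamma_s$,
$$M=\rho^2[\Gamma_m(\Gamma_i+\Gamma_j)+O(\ell)],\qquad H=V\ln\rho^2+\Gamma_i\Gamma_j\ln\ell^2+O(1).$$
Suppose that $\ell$ is below a small constant. The first relation makes $\Gamma_i+\Gamma_j$ small, so $V$ and $\Gamma_i\Gamma_j$ are negative and bounded away from zero. The second relation then gives $\ell\le t^{-c}$ for some $c>0$, and the first in turn makes $|\Gamma_i+\Gamma_j|$ smaller than a negative power of $t$. These are the dipole collisions. They confine $\Gamma_3$ to intervals whose length is a negative power of $t$, and are negligible in (10).

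For all other orbits $\ell$ is bounded below, and the relation for $H$ gives $\delta=O(\ln A/\ln t)$. In particular $\Gamma_3<0$. Put
$$v=\delta\ln t .$$
Since $r^2\alpha=pr_{13}^2+qr_{23}^2$, relation (12) shows that $r$ is comparable to $\rho$ and $\alpha=1+o(1)$ whenever $\rho\ge A^2$. Relation (13) gives $g=g_0+o(1)$ until $\rho$ first reaches $A^2$, and $g=g_0+v+o(1)$ at $\rho=\sqrt t/A^2$.

On the circle $\alpha=1$, the function $g$ ranges over $[g_p,0]$ on the side $x\ge y$ and over $[g_q,0]$ on the other side. Hence $g_0$ and $v$ are bounded, and $w_0$ lies in a compact set that avoids the two vortices. We may therefore pass to the limit at fixed $(w_0,v)$ by dominated convergence. In that limit $g_0\le0$ and $g_0+v\le0$.

Take $w_0\in Q_+$ with $g_0<0$. The orbit cannot cross the line $x=y$ while $g\le g_0+o(1)$. On that line $\alpha=e^g$, so (12) and $r\ge\sigma$ would give $1-\alpha_0\ge1-e^{g_0}-o(1)$, contrary to $\alpha_0>e^{g_0}$. The orbit thus reaches $\rho=A^2$ on the side $x>y$, which forces $g_0\ge g_p$. If $v\le0$, it stays on that side until $\rho=\sqrt t/A^2$, which forces $g_0+v\ge g_p$. If $v>0$ this last inequality is automatic. Up to a set of measure zero, we have obtained the necessary conditions
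\begin{equation}
g_p<g_0<0,\qquad g_p<g_0+v<0 .
\end{equation}

These conditions are also sufficient. Apply (12) and (13) separately for $r\le A$ and for $r\ge A$. They show that, up to time $s_*$, the point $(\alpha,g)$ stays within $o(1)$ of the broken line
$$(\alpha_0,g_0)\longrightarrow(1,g_0)\longrightarrow(1,g_0+v).$$
By (16) and (18) this line lies inside the image of $Q_+$. Hence $w$ stays in a compact subset of $Q_+$, which can be chosen locally uniformly in $(w_0,v)$. Equation (14) then gives $\rho^2=O(t)$, so $s_*=\min(\tau,t)$.

If $\tau\le t$, the previous contact must have ended with an outward crossing of $r=\sigma$ at a point of this compact set. There the first term of (14) points inward, so the total outward flux is $O(\langle u_{12}\rangle)=o(1)$. The flow maps exits to the subsequent entries one-to-one and preserves flux. Thus $\tau>t$ on all but a vanishing part of the flux that satisfies (18).

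It remains to integrate. Near resonance $|d\Gamma_3|=|\Gamma_*|\,dv/\ln t$ to leading order, and the coefficient in (15) tends to $\sigma^2\Gamma_s/4$. For each $g_0$ allowed by (18), the interval of $v$ has length $|g_p|$. The contribution of $Q_+$ to the integral in (10) is therefore
$$\frac{1}{\ln t}\left\{P(\Gamma_*)|\Gamma_*|\,\frac{\sigma^2\Gamma_s}4\,|g_p|\int_{g_p}^0[\alpha_p(g)-e^g]\,dg+o(1)\right\}.$$
Adding $Q_-$ proves (2) and (3). For $p=1/2$, the window $1/2<e^{g_0}<1$ and the width $1/2$ in $\alpha_0$ agree with the unbounded orbits and closest approaches listed in Table 3 of Ref.[14].

For fixed $N$, the sufficiency argument extends to $1\ll t\ll L^2$. Restrict the other vortices to lie at least $bL$ from each other and from the triple at contact. This excludes a fraction $O(b^2)$ of their positions. As long as they remain separated and $w$ stays in the compact set, $u_{ij}=O(r/L^2)$ pointwise. By (14), $dr^2/ds$ then lies between two positive constants. Hence all vortices move by $o(L)$, while $H$ changes by $O(t/L^2)=o(1)$ and $M$ by $o(r^2)$. These errors keep $(\alpha,g)$ within $o(1)$ of the same broken line, so both conditions persist until $s=t$. Letting $b\to0$ gives the stated lower bound.\\

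\noindent We can now bound the first merger time in the model of Ref.[3], whatever rule specifies the product. Until that merger the motion is exactly (1). A given pair starts in contact with probability $\pi\sigma^2/L^2$. By (7), $J\lesssim n^{1-\epsilon}$ at all times, so $\int_0^{n^{-1/2}}J\,dt=o(1)$. For later times we use (5), whose error term is bounded uniformly in $\Gamma_1,\Gamma_2$. Summing over pairs and restoring units, we obtain for all $t$ and small $\phi$
\begin{equation}
{\rm Prob}\{\hbox{a merger by time }t\}\le CN\phi\left[1+\frac{n\Gamma_0t}{\ln(1/\phi)}\right].
\end{equation}
When $N\phi\ll1$, the gas thus typically survives at least of order $\ln(1/\phi)/(N\phi)$ turnover times without a merger. Both binary rate laws of Ref.[6] predict a merger within one turnover time, so neither describes this dilute random gas.\\

\noindent Everything so far has been derived from (1). To follow many generations of mergers we need a closure, and we make three assumptions.

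(i) Molecular chaos holds: the rate (2) applies at each moment to the current distribution $f(\Gamma,t)=nP$, for all ratios of circulations. The factor $\ln t$ is replaced by a common factor $\Lambda(t)\ge1$ of order $\ln(1/\phi)$, as (5) and the lower bound suggest.

(ii) The peak vorticity is constant. Then $\Omega\propto\phi\propto\int|\Gamma|f\,d\Gamma$, and $\sigma^2$ is homogeneous of degree one in the circulations, with $\sigma^2\le C|\Gamma_s|$.

(iii) The triple leaves one compact structure. By Kelvin's theorem its circulation is $\Gamma'=\Gamma_1+\Gamma_2+\Gamma_*$.

For a test function $\psi$, the kinetic equation is then
\begin{multline}
\frac d{dt}\int\psi f\,d\Gamma=\frac1{2\Lambda}\iint_{\Gamma_1\Gamma_2>0}K\,f(\Gamma_1)f(\Gamma_2)f(\Gamma_*)\\
\times[\psi(\Gamma')-\psi(\Gamma_1)-\psi(\Gamma_2)-\psi(\Gamma_*)]\,d\Gamma_1d\Gamma_2 .
\end{multline}
The collapse condition is known$^{12,14}$ to be equivalent to $\Gamma'^2=\Gamma_1^2+\Gamma_2^2+\Gamma_*^2$. Taking $\psi=\Gamma^2$, we find
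\begin{equation}
N(t)\,\overline{\Gamma^2}=const .
\end{equation}
In Ref.[6] this relation was obtained by setting $\sum_{i\ne j}\Gamma_i\Gamma_j=0$ for the whole box. With zero total circulation that sum is actually $-\sum\Gamma_i^2$. Equation (2) shows that the sum vanishes instead for each merging triple, and this is enough for (21).

To bound the decay, we need the size of $K$ for very unequal partners. From (3), $I(p)\le g_p^2[\alpha_p(0)-e^{g_p}]$, and (17) gives $1-e^{g_p}\le|g_p|\le|g_c|$. At $g=0$ in (4) we have $d<1$ and $p\ln(1+d)=q\ln(1/d)$. Hence $\alpha_p(0)-1\le3pd$, and either $d\le q$ or $pd\le2q\ln(1/q)$. In both cases $pd\le|g_c|$. Thus $I(p)\le4|g_c|^3$. Since $|g_c|\le Cpq\ln(1/pq)$ and $|\Gamma_*|=pq|\Gamma_s|$,
\begin{equation}
K\le C|\Gamma_s|^3(pq)^4\ln^3(1/pq)\le C'|\Gamma_*|^3 .
\end{equation}
The rate is controlled by the weakest member of the triple, however strong the others are.

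According to (20), vortices of circulation $\Gamma$ are lost at a rate $\lambda(\Gamma)f(\Gamma)$, where
$$\Lambda\lambda(\Gamma)=\int K(\Gamma,\Gamma_2)f(\Gamma_2)f(\Gamma_*)\,d\Gamma_2
+\frac12\iint Kf(\Gamma_1)f(\Gamma_2)\,\delta_D(\Gamma-\Gamma_*)\,d\Gamma_1d\Gamma_2 .$$
Here $\delta_D$ is the Dirac function and the integrals run over like-signed pairs. Integrate over $|\Gamma|\le B$. In the first term, change the variable from $\Gamma$ to $\Gamma_*$ at fixed $\Gamma_2$, using $|d\Gamma|=(\Gamma/\Gamma_*)^2|d\Gamma_*|$ and $|\Gamma_*|\le|\Gamma|$. Applying (22) to both terms gives
$$\int_{|\Gamma|\le B}\lambda\,d\Gamma\le CB^3n^2/\Lambda .$$

Consider any non-negative solution with $0<n(0)<\infty$. Choose a bounded set ${\cal B}$ of positive measure on which $f(\Gamma,0)\ge f_0>0$. The gain term is non-negative, so $f\ge f_0\exp(-\int_0^t\lambda\,dt')$ on ${\cal B}$. Integrating over ${\cal B}$ and using Jensen's inequality, we obtain
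\begin{equation}
n(t)\ge c\,\exp\left(-C\int_0^t\frac{n^2}{\Lambda}\,dt'\right),
\end{equation}
with positive constants that depend on the initial distribution. If $n=O(t^{-\xi})$ with $\xi>1/2$, the integral converges and $n$ stays bounded away from zero, a contradiction. Therefore
\begin{equation}
\xi\le1/2 .
\end{equation}
Only the loss term was used. The bound thus survives if (iii) is replaced by another rule for the product, including one that releases the third vortex.

The logarithm sharpens this bound. By (21) and the Schwarz inequality, $\phi\le C\sqrt n$. Suppose that $n^2\le b\,t^{-1}\ln t$ at large times. Then $\Lambda\ge c'\ln t$, and (23) gives $n\ge c''t^{-Cb/c'}$. For small $b$ the two bounds on $n$ are incompatible. Hence
\begin{equation}
\limsup_{t\to\infty}\,(t/\ln t)^{1/2}\,N(t)>0 .
\end{equation}
If the initial circulations are bounded away from zero, they remain so, because $|\Gamma'|$ exceeds the magnitude of each reactant. Then $\Omega\ge cn$, so (25) holds for the enstrophy too, and $\gamma\le1/2$.

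The single-scale form $f=G^{-3}\Phi(\Gamma/G)$, with $G(t)\to\infty$ and $\int\Phi<\infty$, is also impossible. Equation (20) with $\psi=1$ would give $G\dot G\propto1/\Lambda$ and $n\propto G^{-2}$, which is the law $\xi=1$ up to a logarithm. But then $\int n^2dt/\Lambda\propto\int G^{-3}dG$ converges, contrary to (23). The weak vortices are left behind and dominate the count, as small clusters do in some other aggregation problems$^{20}$.

The decay rate in (25) is attained, in every range of circulations bounded away from zero, by an exact solution of (20):
\begin{equation}
f=\frac{1}{\Gamma^2}\left[c_0+2C_K\int_0^t\frac{dt'}\Lambda\right]^{-1/2},\qquad
C_K=\int_0^1\frac{K(p,q)}{(pq)^3}\,dp .
\end{equation}
Here $c_0>0$, $\Lambda(t)$ is regarded as given, and $C_K$ is finite by (22). To check this, put $f=h(t)\Gamma^{-2}$ and use $(\Gamma_s,p)$ as integration variables. The magnitudes of the product and of the three reactants are $|\Gamma_s|$ times $1-pq$, $p$, $q$ and $pq$. Rescaling $\Gamma_s$ in each term of (20) produces the factor $(1-pq)-p-q-pq=-2pq$, and hence $\dot h=-C_Kh^3/\Lambda$. This solution contains infinitely many weak vortices, so it shows sharpness only in this local sense.\\

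\noindent The principal result is the rate (2)--(3). It replaces the dimensional estimates of earlier theories by an asymptotically exact formula. It shows that, for continuously distributed circulations, both binary encounters and dipole collisions drop out at leading order. This formula and the bounds (5) and (19) are proved for the point-vortex model with random initial positions. They have not been derived from the Navier--Stokes equations. A gas with exactly equal magnitudes has no density $P$, so there is no conflict with the simulations of Refs.[9,10].

The statements (21) and (23)--(26) are exact consequences of the kinetic equation, but that equation rests on the assumptions above and omits processes of higher order in $\phi$. We have bounded its decay exponents and have not determined them for general initial data. The measured $\gamma\approx0.4$ is compatible with the bound. The measured $\xi\approx0.7-0.75$ comes from flows that are far from the dilute limit$^{10}$. If the closure is correct, that value is either transient or due to effects left out here, such as the viscous destruction of weak vortices. A direct test is to record the circulation of the nearest third vortex at each merger: as the gas thins, it should concentrate near $-\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$, with a relative width of order $1/\ln(1/\phi)$.\\

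\noindent{\bf\Large References.}

\noindent 1. L. Onsager, Nuovo Cimento {\bf 6}, Suppl. 2, 279 (1949).\\
2. J.C. McWilliams, J. Fluid Mech. {\bf 219}, 361 (1990).\\
3. G.F. Carnevale, J.C. McWilliams, Y. Pomeau, J.B. Weiss and W.R. Young, Phys. Rev. Lett. {\bf 66}, 2735 (1991).\\
4. J.B. Weiss and J.C. McWilliams, Phys. Fluids A {\bf 5}, 608 (1993).\\
5. A. Bracco, J.C. McWilliams, G. Murante, A. Provenzale and J.B. Weiss, Phys. Fluids {\bf 12}, 2931 (2000).\\
6. V. Yakhot and J. Wanderer, arXiv:nlin/0405026 (2004).\\
7. D.G. Dritschel, R.K. Scott, C. Macaskill, G.A. Gottwald and C.V. Tran, Phys. Rev. Lett. {\bf 101}, 094501 (2008).\\
8. Y. Pomeau, J. Plasma Phys. {\bf 56}, 407 (1996).\\
9. C. Sire and P.-H. Chavanis, Phys. Rev. E {\bf 61}, 6644 (2000).\\
10. C. Sire, P.-H. Chavanis and J. Sopik, Phys. Rev. E {\bf 84}, 056317 (2011); arXiv:1006.3206.\\
11. H. Aref, Phys. Fluids {\bf 22}, 393 (1979). The collapsing solution goes back to W. Gr\"obli (1877).\\
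12. E.A. Novikov and Yu.B. Sedov, Sov. Phys. JETP {\bf 50}, 297 (1979).\\
13. D.G. Dritschel and N.J. Zabusky, Phys. Fluids {\bf 8}, 1252 (1996).\\
14. X. Leoncini, L. Kuznetsov and G.M. Zaslavsky, Phys. Fluids {\bf 12}, 1911 (2000); arXiv:physics/9908055.\\
15. Th. Gallay and V. \v{S}ver\'ak, arXiv:2609.10847 (2026).\\
16. D. D\"urr and M. Pulvirenti, Commun. Math. Phys. {\bf 85}, 265 (1982); see also F. Grotto, arXiv:1910.13134.\\
17. E. Wigner, J. Chem. Phys. {\bf 5}, 720 (1937).\\
18. M. Kac, Bull. Amer. Math. Soc. {\bf 53}, 1002 (1947).\\
19. B. von Bahr and C.-G. Esseen, Ann. Math. Statist. {\bf 36}, 299 (1965).\\
20. F. Leyvraz, Phys. Rep. {\bf 383}, 95 (2003).

\end{document}
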